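# A short proof of the stability of spectral sheaves on K3 fibrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andreas, Hernández Ruipérez and Sánchez Gómez showed that on a K3 fibration the Fourier–Mukai transform of a line bundle on an integral spectral curve is slope stable for $H+Mf$, $M\gg0$. We give a short proof that uses no derived categories. The same argument bounds $M$ linearly in the class and genus of the curve. This yields their embedding of relative Jacobians into moduli spaces of sheaves without the Bogomolov inequality. We also improve their discriminant bound by a factor $2n^2$, where $n$ is the degree of the spectral cover.

## 1. Statement and previous work

We work over $\mathbb C$. Let $p\colon X\to B$ be a morphism with connected fibres from a smooth projective threefold onto a smooth curve of genus $g_B$. Let $f$ be the class of a fibre and $H$ an ample divisor. Put $h=H^2f$ and $H_M=H+Mf$.

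Let $q\colon Y\to B$ be a morphism from a smooth projective variety. Let $P$ be a coherent sheaf on $Y\times_BX$, flat over $Y$, such that the sheaves $P_y$ on the fibres $X_{q(y)}$ are pairwise non-isomorphic. In [AHS], $p$ is a K3 fibration, $Y$ is a fine relative moduli space of sheaves with isotropic Mukai vector, and $P$ is the universal sheaf. Our proofs do not use the K3 condition.

Let $i\colon C\hookrightarrow Y$ be an integral curve of arithmetic genus $g$ such that $\pi=q|_C$ is finite of degree $n$. Let $L$ be a line bundle of degree $d$ on $C$. The *spectral sheaf* is
$$
E=\nu_*\big(P|_{C\times_BX}\otimes L\big),\qquad \nu\colon C\times_BX\to X. \tag{1}
$$
It equals $\Phi(i_*L)$, where $\Phi$ is the integral functor with kernel $P$, because $P$ is flat over $Y$ and $\nu$ is finite. We assume:

> $(*)$ For all but finitely many $y\in C$, the sheaf $P_y$ is a vector bundle of rank $r$, $\mu$-stable with respect to $H$.

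Write $\Delta=2\operatorname{rk}\cdot c_2-(\operatorname{rk}-1)c_1^2$ for the discriminant.

**Theorem.**

**(a)** *The sheaf $E$ is torsion free, and it is $\mu$-stable with respect to $H_M$ for all sufficiently large $M$.*

**(b)** *There is a linear form $\lambda$ on $H_2(Y,\mathbb Q)$, independent of $C$ and $L$, such that it suffices to take*
$$M>\frac{r^2}{2}\big(\lambda([C])+h(g-1)\big).$$

**(c)** *One has $\Delta(E)H\ge0$, and it also suffices to take $M\ge0$ with*
$$M>\frac{r^2h}{16}\,\Delta(E)H-\frac{H^3}{4h}.$$

Part (a) is the main theorem of [AHS] (Theorem 3.9). Part (c) contains its effective form [AHS, Theorem 5.4], which is stated for Calabi–Yau threefolds and requires $M\ge \frac18r^2n^2h\,\Delta(E)H$. Their application to moduli spaces is the Corollary in Section 4.

**The hypothesis $(*)$.** This is the situation of [AHS, Remark 2.2], which that paper takes to hold whenever $r>1$. Its proof of Proposition 3.7 relies on it, although its Theorem 3.9 does not repeat it.

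In the K3 setting, $(*)$ follows from $r>1$ and the $\mu$-stability of the general $P_y$, $y\in C$. Indeed, as observed by Mukai [Mu], the simple sheaf $P_y^{\vee\vee}$ satisfies
$$-2\le v(P_y^{\vee\vee})^2=-2r\cdot\operatorname{length}(P_y^{\vee\vee}/P_y),$$
so the length is zero. Section 6 shows that (a) is false if either of these two conditions is omitted.

**Previous proofs.** Friedman, Morgan and Witten proved the analogue of (a) for elliptic fibrations, with an effective bound for elliptic surfaces [FMW, §7]. Bak adapted their argument to an abelian surface fibration, using the Fourier–Mukai transform [Ba, §8]. For K3 fibrations, the simplest proof I know is the original one.

That proof rests on the theorem of Bridgeland and Maciocia [BM] that $\Phi$ is an equivalence. It determines the Jordan–Hölder factors of a quotient of $E$ on a general fibre, deduces the property WIT$_2$, and applies the inverse transform to obtain a quotient of $i_*L$. To make $M$ uniform in $(C,L)$, it then uses a wall argument, the Bogomolov–Miyaoka inequality, the Hodge index theorem and a lemma on suitable polarizations.

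**What is new.**

- The proof of (a) starts from formula (1) and is self-contained. Galois symmetry replaces the equivalence, the inverse transform and the WIT analysis.
- The bound (b) is, to my knowledge, new. It comes from an explicit embedding of $E$ in a sum of line bundles, using only Serre duality on $B$ and Riemann–Roch. It replaces the whole uniformity argument of [AHS].
- The constant in (c) is smaller. Its proof shortens the classical wall argument, and nothing else in this paper depends on it.

Playing a gap in fibre slopes against a bound on $H$-slopes is the strategy of [FMW]. The Galois step is modelled on Mackey's irreducibility criterion and its familiar analogue for direct images under étale covers (compare [NR]).

## 2. Proof of (a)

For a sheaf $F$ of positive rank on $X$, put
$$\mu_H(F)=\frac{c_1(F)H^2}{\operatorname{rk}F},\qquad \mu_f(F)=\frac{c_1(F)Hf}{\operatorname{rk}F}.$$
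Since $f^2=0$, the slope with respect to $H_M$ is $\mu_H+2M\mu_f$.

Let $K=\mathbb C(B)$, and let $S=X\times_B\operatorname{Spec}\overline K$ be the geometric generic fibre, a smooth projective surface. Since $C$ is integral, $C\times_B\operatorname{Spec}\overline K$ consists of $n$ reduced points, permuted transitively by $\operatorname{Gal}(\overline K/K)$. So (1) gives
$$E_S=P_1\oplus\dots\oplus P_n,$$
and the Galois group permutes the summands transitively.

The $P_i$ are pairwise non-isomorphic $\mu$-stable bundles. Indeed, a destabilizing subsheaf or an isomorphism would be defined over a finite extension of $K$, and would specialize to almost all closed fibres. The $P_i$ have the same slope $\mu=\mu_f(E)\in\frac1r\mathbb Z$. Hence $\operatorname{Hom}(P_i,P_j)=0$ for $i\ne j$.

As $E_S$ is locally free, the torsion of $E$ lies over finitely many points of $B$. By (1), $E$ is flat over $B$, so it is torsion free.

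Now let $F\subset E$ have rank $k$, with $0<k<rn$.

**Step 1: $\mu_f(F)<\mu$.** Suppose not. Among the nonzero subsheaves of $F_S$ of slope at least $\mu$, choose $G$ of least rank. Some projection $G\to P_i$ is nonzero. Its image has slope at most $\mu$, so a nonzero kernel would have slope at least $\mu$ and smaller rank than $G$. The projection is therefore injective. By stability of $P_i$, it is an isomorphism outside a finite set.

Outside that set, $G$ is the graph of maps $P_i\to P_j$, $j\neq i$. These extend to $S$ by Hartogs' theorem, so they vanish. Thus $F_S$ contains $P_i$ generically. But $F_S$ is Galois invariant, so it contains every $P_j$ generically. This contradicts $k<rn$.

Since $\mu\in\frac1r\mathbb Z$ and $\mu_f(F)\in\frac1k\mathbb Z$, it follows that
$$\mu_f(F)-\mu_f(E)\le-\frac1{rk}\le-\frac1{r^2n}. \tag{2}$$

**Step 2: $\mu_H(F)$ is bounded above.** Choose a divisor $\Theta$ and an embedding $E\subset\mathcal O_X(\Theta)^{\oplus s}$. Any $\Theta$ with $E^\vee(\Theta)$ globally generated will do. Some projection $F\to\mathcal O_X(\Theta)^{\oplus k}$ has nonzero determinant, so $c_1(F)H^2\le k\,\Theta H^2$. That is,
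$$\mu_H(F)-\mu_H(E)\le\delta:=\Theta H^2-\mu_H(E). \tag{3}$$
The same argument applied to $E$ shows that $\delta\ge0$.

By (2) and (3), $E$ is $\mu$-stable with respect to $H_M$ whenever
$$M>\tfrac12r^2n\delta. \tag{4}$$
This proves (a). ∎

## 3. Proof of (b)

We choose $\Theta$ explicitly and evaluate (4).

Fix, once and for all, a line bundle $A$ on $Y$ and an integer $m$ such that $P^\vee\otimes(A\boxtimes\mathcal O_X(mH))$ is globally generated on $Y\times_BX$. A set of generators gives a map
$$P\to(A\boxtimes\mathcal O_X(mH))^{\oplus s},$$
which is a subbundle wherever $P$ is locally free. By $(*)$ and flatness, $P$ is locally free along $\{y\}\times X_{q(y)}$ for almost all $y\in C$. Restrict the map to $C\times_BX$, tensor with $L$ and apply $\nu_*$. We obtain a generically injective, hence injective, map
$$E\hookrightarrow (p^*V)(mH)^{\oplus s},\qquad V=\pi_*(L\otimes A|_C).$$

Fix $b\in B$ and put $j=\lfloor(d+A\cdot C)/n\rfloor+2g_B$. For every $t\in B$, Serre duality gives
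$$H^1\big(B,V^\vee(jb-t)\big)^*=H^0\big(C,\;L\otimes A\otimes\pi^*(\omega_B(t-jb))\big)=0,$$
because the line bundle on the right has degree $d+A\cdot C+n(2g_B-1-j)<0$. So $V^\vee(jb)$ is globally generated, and $V$ embeds in a sum of copies of $\mathcal O_B(jb)$. We may therefore take
$$\Theta=mH+jf.$$

It remains to compute $\mu_H(E)$. Regard $P$ as a sheaf on $Y\times X$. Since $\operatorname{ch}(i_*L)\operatorname{td}(Y)=[C]+\chi(L)[\mathrm{pt}]$, the Grothendieck–Riemann–Roch theorem gives
$$\operatorname{ch}(E)=\mathrm{pr}_{X*}\Big(\operatorname{ch}(P)\cdot \mathrm{pr}_Y^*\big([C]+(d+1-g)[\mathrm{pt}]\big)\Big). \tag{5}$$
The point class contributes the Chern character of $P_y$ as a sheaf on $X$, whose $c_1$ is $rf$. Hence
$$c_1(E)=\gamma([C])+r(d+1-g)f$$
for a linear map $\gamma\colon H_2(Y,\mathbb Q)\to H^2(X,\mathbb Q)$ depending only on $P$. Using $nj\le d+A\cdot C+2g_Bn$, we find that $d$ cancels:
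$$
\begin{aligned}
n\delta&=nmH^3+njh-\tfrac1r\gamma([C])H^2-h(d+1-g)\\
&\le\underbrace{(mH^3+2g_Bh)\,n+h\,A\cdot C-\tfrac1r\gamma([C])H^2}_{=:\ \lambda([C])}\;+\;h(g-1).
\end{aligned}
$$
The form $\lambda$ is linear because $n=q^*b\cdot C$. Now (4) gives (b). ∎

The arithmetic genus of an integral curve is bounded in terms of its degree. So (b) also gives a bound depending on $[C]$ alone.

## 4. The embedding of relative Jacobians

In this section only, assume that $\Phi$ is an equivalence. In the setting of [AHS] this holds by [BM, Theorem 1.2].

Fix $[C]$, $g$ and $d$, and assume $(*)$ for all integral curves with these invariants. Let $J$ be the moduli space of the pairs $(C,L)$. Through $(C,L)\mapsto i_*L$, it is an open subscheme of the moduli space of stable one-dimensional sheaves on $Y$. This is because being locally cyclic with integral support is an open condition in flat families.

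**Corollary.** *For rational $M$ as in* (b) *or* (c)*, $\Phi$ defines an open immersion of $J$ into the moduli space of $H_M$-stable sheaves on $X$ with Chern character* (5)*. Its image therefore fibres over the space of curves $C$, with fibres $\operatorname{Pic}^d(C)$.*

*Proof.* One value of $M$ works for all points of $J$. Formula (1) takes flat families to flat families and commutes with base change, so it defines a morphism. This morphism is injective on closed points because $\Phi$ is an equivalence.

The functor $\Phi$ and its inverse extend over any local Artinian base and commute with derived restriction to the closed fibre. A bounded complex over such a base whose derived restriction is a sheaf is itself a flat sheaf [Br, Lemma 4.3]. So $\Phi$ identifies the deformation functors of $i_*L$ and $E$. These are pro-represented by the completed local rings of the two moduli spaces [HL, Theorem 4.5.1]. The morphism is thus étale and injective, hence an open immersion. ∎

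## 5. Proof of (c)

For rational $\tau\ge0$, call a torsion free sheaf *$\tau$-semistable* if it is slope semistable for the curve class $H(H+\tau f)$. Note that $H_M^2=H(H+2Mf)$. We use two standard facts.

- **Bogomolov's inequality** ([Mi, Corollary 4.7], [La, Theorem 3.2]). If $G$ is $\tau$-semistable, then $\Delta(G)H\ge0$.
- **The Hodge index theorem**, on a smooth member of a multiple of $|H|$. If a divisor $Z$ satisfies $ZHf=0$, then $Z^2H\le0$.

The first fact and (a) give $\Delta(E)H\ge0$.

For $F\subset E$ of rank $k$ with $0<k<rn$, put
$$D=rn\,c_1(F)-k\,c_1(E),\qquad a=-DHf.$$
The integer $a$ is positive by (2). It is divisible by $n$, because $c_1(E)Hf=n\cdot r\mu$. So $a\ge n$. By (3), the integers $DH^2$ are bounded above.

Suppose that $M\geq 0$ and that $E$ is not $\mu$-stable for $H_M$. Then $DH^2/a\ge2M$ for some $F$. The nonnegative numerators take only finitely many values, so $DH^2/a$ attains a maximum $\tau\ge2M$. Thus $E$ is $\tau$-semistable, and a maximizing $F$ has the same slope as $E$. We may take $F$ saturated, and then $F$ and $E/F$ are $\tau$-semistable.

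With $l=rn-k$, additivity of the Chern character gives
$$\Delta(E)=\frac{rn}{k}\Delta(F)+\frac{rn}{l}\Delta(E/F)-\frac{D^2}{kl}.$$
By Bogomolov's inequality,
$$-D^2H\le kl\,\Delta(E)H\le\tfrac14r^2n^2\Delta(E)H.$$
Since $(hD+aH)Hf=0$ and $DH^2=\tau a$, the Hodge index theorem gives
$$0\ge(hD+aH)^2H=h^2D^2H+a^2(2h\tau+H^3).$$
Combining these with $a\ge n$ and $\tau\ge 2M$, we get
$$4hM+H^3\le\tfrac14r^2h^2\Delta(E)H.$$
This is the negation of the inequality in (c). ∎

## 6. The hypothesis $(*)$ cannot be omitted

Let $\varphi\colon\Sigma\to\mathbb P^2$ be a K3 double plane with $\operatorname{Pic}\Sigma=\mathbb Z\ell$ and $\ell^2=2$. Let $B$ be an elliptic curve, $X=\Sigma\times B$ and $H=\ell+f$. In both examples below, $Y$ is a fine moduli space of Gieseker stable sheaves satisfying the numerical conditions of [AHS, Proposition 2.1].

**Example 1: rank one.** Take $Y=X$, and let $P$ be the ideal sheaf of the relative diagonal. Let $C$ be smooth and connected with $n\ge2$, and let $L=\mathcal O_C$. Then
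$$E=\ker(p^*\pi_*\mathcal O_C\to\mathcal O_C),\qquad c_1(E)=-\tfrac R2f,$$
where $R\ge0$ is the degree of the ramification divisor of $\pi$. The inclusion $\mathcal O_B\subset\pi_*\mathcal O_C$ gives $I_C\subset E$, and $c_1(I_C)=0$. So $E$ is not $\mu$-stable for any polarization. In particular, the extension of the theorem to $r=1$ asserted in [AHS, §6] is incorrect.

**Example 2: rank four, without slope stability.** Let $T=\varphi^*(T_{\mathbb P^2}(-1))$. It has Mukai vector $(2,\ell,1)$, slope $1$ and $\chi(T)=3$. It is $\mu$-stable because $H^0(T(-\ell))=0$. Fix $x\in\Sigma$ and put
$$G=\ker(T\oplus T\to\mathcal O_x),$$
where the two components of the map form a basis of the dual of the fibre of $T$ at $x$. Sheaves of this type are well known; see [Mu] and [Yo]. The Mukai vector $(4,2\ell,1)$ of $G$ is isotropic, and the coprimality condition of [AHS] reads $\gcd(8,0,5)=1$.

We check that $G$ is Gieseker stable. It is $\mu$-semistable of slope $1$. Let $G'\subset G$ have smaller rank and slope $1$. Degrees on $\Sigma$ are even, so $G'$ has rank $2$. Rank one subsheaves of $T$ have degree at most $0$, so a nonzero projection $G'\to T$ is injective, and $G'^{\vee\vee}\cong T$. Since $T$ is simple, $G'$ lies in a copy of $T$ embedded in $T\oplus T$ by a pair of scalars. That copy surjects onto $\mathcal O_x$. Hence
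$$\chi(G')/2\le1<5/4=\chi(G)/4.$$

Now take $C=\{[G]\}\times B$. Then $E=G\boxtimes N$ for a line bundle $N$ on $B$. The rank two subsheaf $(I_xT)\boxtimes N$ has the same $c_1/\operatorname{rk}$ as $E$. So $E$ is not $\mu$-stable for any polarization.
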